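\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Convergence of Progressive Hedging\\ in Nonconvex Multistage Stochastic Optimization}
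\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the progressive hedging method, with a fixed penalty coefficient and its original multiplier update, for multistage stochastic optimization problems with nonconvex costs and nonlinear dynamics. We introduce the concept of facial subregularity of the constraints and show that, on a finite scenario tree, it holds for all linear systems and for smooth nonlinear systems with almost every right hand side. Under this condition, and for analytic or semialgebraic data, we prove that the policies and the multipliers converge to a Karush--Kuhn--Tucker pair for every sufficiently large penalty coefficient. The method may start from any feasible policy, and from any point if the constraints are linear. We also show that complete subregular recourse alone does not guarantee convergence, and we bound the residual that may remain on a general probability space.
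\end{abstract}

\section{Introduction}

Scenario decomposition in stochastic optimization rests on the Lagrange multipliers of the nonanticipativity constraints. Dentcheva and Ruszczy\'nski \cite{DR} proved that such multipliers exist for problems with nonlinear dynamics and nonconvex objectives, provided that the recourse is subregular. The standard method for calculating the multipliers, together with a policy, is the progressive hedging method of Rockafellar and Wets \cite{RW91}. It converges for convex problems. For nonconvex problems, \cite{RW91} shows that \emph{if} the iterates converge, then their limit satisfies the optimality conditions. To the best of our knowledge, it has remained open whether the iterates converge when they start far from a solution, even for a smooth cost and linear constraints.

We aim to answer this question for the method in its original form. The difficulty is that progressive hedging is the Douglas--Rachford method for a sum of two nonsmooth functions. One of them contains the scenario constraints, and the other is the indicator of the nonanticipativity subspace. The nonconvex theory of this method uses smoothness of one of the functions to bound the change of the multipliers by the change of the decisions. No such bound is available here.

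Our idea is to replace smoothness by subregularity of the nonanticipativity constraints on every face of the set of scenario-wise feasible decisions. Under this condition, we construct a Lyapunov function for the method. The main result, Theorem \ref{t:main}, establishes convergence of the entire primal-dual sequence for every sufficiently large fixed penalty coefficient. It needs no second order condition, no uniqueness or boundedness of the multipliers, and no proximity of the starting point to a solution. It applies to almost every problem with analytic data and bounded decisions on a finite tree. The result has two restrictions: the number of scenarios is finite, and for nonconvex constraints the starting point has to be nearly feasible. We show by examples that neither can be dropped, and that our condition cannot be replaced by the complete subregular recourse of \cite{DR}.

In \S\ref{s:prelim}, we collect the facts on subregular systems and on the {\L}ojasiewicz inequality that we need. In \S\ref{s:split}, we analyze the method for an arbitrary subspace constraint in a Hilbert space. Multistage problems and the examples are the subject of \S\ref{s:multi}.

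\section{Preliminaries}
\label{s:prelim}

Throughout the paper, $\Xc$ is a real Hilbert space, $\Nc$ is its closed subspace, $\Pi$ is the orthogonal projection on $\Nc$, and $Q=I-\Pi$. For $\varphi:\Xc\to\Rb\cup\{+\infty\}$ finite at $x$, the symbol $\partial\varphi(x)$ denotes the set of \emph{regular subgradients}, that is, of vectors $v$ such that
\[
\varphi(y)\ge\varphi(x)+\langle v,y-x\rangle+o(\|y-x\|).
\]
The regular subgradients of the indicator function of a set $\Cc$ form the normal cone $N_\Cc(x)$.

In the next definition and the two lemmas that follow it, $\Xc$ has finite dimension, $g:\Xc\to\Rb^m$ is continuously differentiable, and $Y\subset\Rb^m$ is closed and convex.

\begin{definition}
The system $g(x)\in Y$ is \emph{subregular} if each of its solutions has a neighborhood in which, with some constant $\gamma$,
\begin{equation}
\label{subreg}
\dist\big(x,g^{-1}(Y)\big)\le\gamma\,\dist\big(g(x),Y\big).
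\end{equation}
A system without solutions is regarded as subregular.
\end{definition}

Systems of linear equations and inequalities are subregular \cite{Hoffman}. So are smooth systems in which the gradients of the active constraints are linearly independent at every solution \cite{Robinson}.

\begin{lemma}
\label{l:compact}
If the system $g(x)\in Y$ is subregular and $\Kc\subset\Xc$ is compact, then $\gamma$ and $\delta>0$ exist such that \eqref{subreg} holds for all $x\in\Kc$ with $\dist(g(x),Y)\le\delta$.
\end{lemma}
\begin{proof}
Otherwise, we can find $x^j\in\Kc$ with $\dist(g(x^j),Y)\to0$ which violate \eqref{subreg} for $\gamma=j$. An accumulation point of $\{x^j\}$ is a solution at which subregularity fails.
\end{proof}

The following description of normal vectors is standard.

\begin{lemma}
\label{l:normal}
Suppose the system $g(x)\in Y$ is subregular and $\Cc=g^{-1}(Y)$ is compact. Then $N_\Cc(x)=[g'(x)]^*N_Y(g(x))$ for all $x\in\Cc$. Moreover, a constant $\gamma$ independent of $x$ exists, such that every $n\in N_\Cc(x)$ equals $[g'(x)]^*\mu$ for some $\mu\in N_Y(g(x))$ with $\|\mu\|\le\gamma\|n\|$.
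\end{lemma}
\begin{proof}
The inclusion $\supset$ follows from Taylor's formula. We take $\gamma$ from Lemma \ref{l:compact}, applied to a compact neighborhood of $\Cc$. A unit vector $n\in N_\Cc(x)$ is a regular subgradient of $\dist(\cdot,\Cc)$ at $x$ \cite[Ex.~8.53]{VA}. By \eqref{subreg}, it is also a regular subgradient of $\gamma\dist(g(\cdot),Y)$. The chain rule \cite[Thm.~10.6]{VA} provides $\mu$.
\end{proof}

\begin{definition}
The function $\varphi$ has the \emph{{\L}ojasiewicz property} on $\Nc$ if a finite set $V\subset\Rb$ and constants $\theta\in[\frac12,1)$ and $\Lambda$ exist, such that
\begin{equation}
\label{loj}
\dist\big(\varphi(z),V\big)^\theta\le\Lambda\|\Pi w\|\quad\text{for all } z\in\Nc,\ w\in\partial\varphi(z).
\end{equation}
\end{definition}

\begin{lemma}
\label{l:loj}
Suppose $\Xc$ has finite dimension, and $\varphi$ is subanalytic and continuous on its domain, which is compact. Then $\varphi$ has the {\L}ojasiewicz property on $\Nc$.
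\end{lemma}
\begin{proof}
Let $\bar\varphi=\varphi$ on $\Nc$, and $\bar\varphi=+\infty$ elsewhere. In \eqref{loj} we have $\Pi w\in\partial\bar\varphi(z)$. The function $\bar\varphi$ is subanalytic and continuous on its closed domain. For such functions, \cite[Thm.~3.1]{BDL} states that every critical point $\bar z$, in the sense of limiting subgradients, has a neighborhood in which
\[
|\bar\varphi(z)-\bar\varphi(\bar z)|^\theta\le\Lambda\|u\|,\quad u\in\partial\bar\varphi(z),
\]
with some $\theta<1$ and $\Lambda$. The same is true near any other point $\bar z$ of the domain, because the subgradients are bounded away from zero there. We cover the domain by finitely many of these neighborhoods and let $V$ consist of the corresponding values $\bar\varphi(\bar z)$. As $\bar\varphi$ is bounded on its domain, the exponents can be increased to a common $\theta\in[\frac12,1)$.
\end{proof}

\section{Subregular Subdifferentials and Splitting}
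\label{s:split}

We consider the problem of minimizing $\varphi(x)$ over $x\in\Nc$. A pair $(\hat x,\hat\lambda)$ is called \emph{stationary} if
\begin{equation}
\label{stationary}
\hat x\in\Nc,\qquad \hat\lambda\in\Nc^\perp,\qquad -\hat\lambda\in\partial\varphi(\hat x).
\end{equation}
Given a penalty coefficient $r>0$ and a starting point $(x^0,\lambda^0)\in\Xc\times\Nc^\perp$, the progressive hedging method calculates, for $k=1,2,\dots$,
\begin{equation}
\label{PH}
x^k\in\argmin_{x\in\Xc}\Big\{\varphi(x)+\langle\lambda^{k-1},x\rangle+\frac r2\|x-\Pi x^{k-1}\|^2\Big\},\qquad
\lambda^k=\lambda^{k-1}+rQx^k.
\end{equation}
Our results concern every sequence satisfying \eqref{PH}. In all applications in \S\ref{s:multi}, the minimizers exist by compactness or by strong convexity.

\begin{assumption}
\label{a:phi}
\mbox{}
\begin{enumerate}
\item The domain $\Cc$ of $\varphi$ is closed, $\varphi$ is Lipschitz continuous on $\Cc$ with a constant $M$, and $\varphi_*=\inf_\Nc\varphi$ is finite.
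\item Constants $L>0$ and $K\ge0$ exist, such that for all $x,y\in\Cc$ and $v\in\partial\varphi(x)$
\begin{equation}
\label{pln}
\varphi(y)\ge\varphi(x)+\langle v,y-x\rangle-\tfrac12\big(L+K\|v\|\big)\|y-x\|^2.
\end{equation}
\end{enumerate}
\end{assumption}

This assumption is in force in the entire section. Inequality \eqref{pln} is a uniform version of the primal-lower-nice property of \cite{Poliquin}. Weakly convex functions satisfy it with $K=0$; the term with $K$ accounts for the curvature of nonconvex constraints. If $\Cc$ is bounded, we set $\varphi^*=\sup_\Cc\varphi$ and fix a positive number
\[
G\ge\varphi^*-\inf\nolimits_\Cc\varphi+\tfrac12L(\diam\Cc)^2.
\]

Subregularity of the system $x\in\Cc$, $Qx=0$ allows one to move a point of $\Cc$ to $\Cc\cap\Nc$. We shall need to move a subgradient together with the point.

\begin{definition}
\label{d:along}
The subdifferential $\partial\varphi$ is \emph{subregular along} $\Nc$ if constants $\kappa\ge1$ and $\delta\in(0,\infty]$ exist with the following property. For every $x\in\Cc$ with $\|Qx\|\le\delta$ and every $v\in\partial\varphi(x)$, we can find $z\in\Cc\cap\Nc$ and $w\in\partial\varphi(z)$ such that
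\begin{equation}
\label{along}
\|z-x\|\le\kappa\|Qx\|,\qquad \|w-v\|\le\kappa\big(L+K\|v\|\big)\|Qx\|.
\end{equation}
\end{definition}

A function with an $L$-Lipschitz gradient on $\Xc$ has this property, with $z=\Pi x$. In \S\ref{s:multi}, we verify it for problems with constraints.

For $k\ge1$, we use the notation
\[
a^k=\Pi(x^k-x^{k-1}),\qquad b^k=Qx^k,\qquad d^k=a^k+b^k,\qquad e^k=d^{k+1}-d^k,
\]
and $\ell_k=\varphi(x^k)+\langle\lambda^k,x^k\rangle$. The necessary condition of optimality in \eqref{PH} reads
\begin{equation}
\label{vk}
v^k:=-\lambda^{k-1}-rd^k=-\lambda^k-ra^k\in\partial\varphi(x^k).
\end{equation}
Thus, $ra^k$ and $b^k$ are the residuals of \eqref{stationary} at $(x^k,\lambda^k)$. Directly from the definitions,
\begin{equation}
\label{diffs}
x^{k+1}-x^k=a^{k+1}+Qe^k=a^k+e^k,\qquad v^{k+1}-v^k=-r\big(b^{k+1}+\Pi e^k\big).
\end{equation}

We start from two estimates of a familiar type; see \cite{HeYuan} for the convex form of the first one, and \cite{HLR,LiPong} for the second.

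\begin{lemma}
\label{l:basic}
If $L+K\max\{\|v^k\|,\|v^{k+1}\|\}\le\rho r$, then
\begin{align}
\|d^{k+1}\|^2-\|d^k\|^2+\|e^k\|^2&\le2\rho\|x^{k+1}-x^k\|^2,\label{first}\\
\frac1r(\ell_{k+1}-\ell_k)&\le-\|a^{k+1}\|^2+\langle b^{k+1},b^k\rangle+\frac\rho2\|x^{k+1}-x^k\|^2.\label{second}
\end{align}
\end{lemma}
\begin{proof}
Adding two inequalities \eqref{pln}, we obtain
\begin{equation}
\label{hypo}
\langle v^{k+1}-v^k,x^{k+1}-x^k\rangle\ge-\rho r\|x^{k+1}-x^k\|^2.
\end{equation}
By \eqref{diffs}, the left hand side equals $-r\langle d^{k+1},e^k\rangle$, which gives \eqref{first}. Next,
\[
\ell_{k+1}-\ell_k=\varphi(x^{k+1})-\varphi(x^k)+\langle\lambda^{k+1},x^{k+1}-x^k\rangle+r\langle b^{k+1},b^k\rangle.
\]
We estimate the first difference by \eqref{pln} at $x^{k+1}$ and use $v^{k+1}+\lambda^{k+1}=-ra^{k+1}$. This yields \eqref{second}.
\end{proof}

The term $\langle b^{k+1},b^k\rangle$ in \eqref{second} is the ascent caused by the multiplier update. It carries the same weight as the descent term, whatever the value of $r$. The next lemma bounds it by means of the \emph{second} difference $e^k$, which is small on average by \eqref{first}.

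Suppose $\partial\varphi$ is subregular along $\Nc$. For the rest of this section, we set
\[
\rho=\frac1{600\kappa^2},\qquad \varPhi_k=\ell_k+30\kappa^2r\|d^k\|^2.
\]
Lyapunov functions of a similar form were used for smooth problems in \cite{ProxPDA,XieWright}. If $\|d^k\|\le\delta$, we denote by $(z^k,w^k)$ a pair associated with $(x^k,v^k)$ by Definition \ref{d:along}. We call an index $k\ge1$ \emph{admissible} if
\[
\|d^k\|\le\delta\quad\text{and}\quad L+K\max\{\|v^k\|,\|w^k\|\}\le\rho r.
\]

\begin{lemma}
\label{l:descent}
Suppose $\partial\varphi$ is subregular along $\Nc$ and $k$ is admissible. Then
\begin{gather}
28\kappa^2r\|d^k\|^2\le\varPhi_k-\varphi(z^k)\le32\kappa^2r\|d^k\|^2,\qquad \|\Pi w^k\|\le2r\|d^k\|,\label{sandwich}\\
\|\lambda^k\|^2-\|\lambda^{k-1}\|^2\le2\kappa Mr\|d^k\|+4\kappa r^2\|d^k\|^2.\label{mult}
\end{gather}
If, in addition, $L+K\|v^{k+1}\|\le\rho r$, then $\|d^{k+1}\|^2\le2\|d^k\|^2$ and
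\begin{equation}
\label{descent}
\varPhi_{k+1}\le\varPhi_k-\frac r4\|d^k\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $D=\|d^k\|$ and $E=\|e^k\|$. By \eqref{along},
\[
\|z^k-x^k\|\le\kappa D,\qquad \|w^k-v^k\|\le\kappa\rho rD.
\]
As $\Pi v^k=-ra^k$, the bound on $\Pi w^k$ follows. Since $\langle\lambda^k,z^k\rangle=0$, equation \eqref{vk} gives
\[
\ell_k-\varphi(z^k)=\big[\varphi(x^k)-\varphi(z^k)-\langle v^k,x^k-z^k\rangle\big]-r\langle a^k,x^k-z^k\rangle.
\]
The expression in brackets is at most $\frac12\rho r\kappa^2D^2$, by \eqref{pln} at $x^k$, and at least $-\frac32\rho r\kappa^2D^2$, by \eqref{pln} at $z^k$. Therefore,
\begin{equation}
\label{ell}
|\ell_k-\varphi(z^k)|\le2\kappa rD^2,
\end{equation}
which proves \eqref{sandwich}. Furthermore,
\[
\|\lambda^k\|^2-\|\lambda^{k-1}\|^2\le2r\langle\lambda^k,b^k\rangle=2r\big(\ell_k-\varphi(z^k)\big)+2r\big(\varphi(z^k)-\varphi(x^k)\big).
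\]
Together with \eqref{ell} and the Lipschitz continuity of $\varphi$, this gives \eqref{mult}.

Now let $L+K\|v^{k+1}\|\le\rho r$. By \eqref{diffs}, $\|x^{k+1}-x^k\|\le D+E$. Hence, \eqref{first} implies
\begin{equation}
\label{first2}
\|d^{k+1}\|^2-D^2\le-E^2+4\rho(D^2+E^2),
\end{equation}
and, in particular, $\|d^{k+1}\|^2\le2D^2$.

The essential step is to compare $x^{k+1}$ with $z^k$. The vector $h=x^{k+1}-z^k$ satisfies $Qh=b^{k+1}$ and $\|h\|\le2\kappa D+E$. As in \eqref{hypo}, we have $\langle v^{k+1}-w^k,h\rangle\ge-\rho r\|h\|^2$. Using \eqref{diffs}, we infer that
\[
-r\|b^{k+1}\|^2-r\langle\Pi e^k,h\rangle=\langle v^{k+1}-v^k,h\rangle\ge-\rho r\|h\|^2-\kappa\rho rD\|h\|.
\]
Consequently,
\begin{equation}
\label{key}
\|b^{k+1}\|^2\le E\|h\|+\rho\|h\|\big(\|h\|+\kappa D\big)\le2\kappa DE+E^2+\rho\big(9\kappa^2D^2+4E^2\big).
\end{equation}
In \eqref{second}, we use the estimates
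\[
\|a^{k+1}\|^2=\|d^{k+1}\|^2-\|b^{k+1}\|^2\ge D^2-2DE-\|b^{k+1}\|^2,\qquad
\langle b^{k+1},b^k\rangle\le\tfrac32\|b^{k+1}\|^2+\tfrac12E^2,
\]
and then \eqref{key}. We obtain
\begin{align*}
\frac1r(\ell_{k+1}-\ell_k)&\le-D^2+2DE+\tfrac52\|b^{k+1}\|^2+\tfrac12E^2+\rho(D^2+E^2)\\
&\le-D^2+7\kappa DE+3E^2+24\rho\kappa^2(D^2+E^2)\\
&\le-\tfrac12D^2+28\kappa^2E^2+24\rho\kappa^2(D^2+E^2).
\end{align*}
Adding \eqref{first2} multiplied by $30\kappa^2$, we arrive at
\[
\frac1r(\varPhi_{k+1}-\varPhi_k)\le-\tfrac12D^2-2\kappa^2E^2+144\rho\kappa^2(D^2+E^2).
\]
Since $144\rho\kappa^2<\frac14$, inequality \eqref{descent} follows.
\end{proof}

When $K=0$, a short step occurs regardless of the starting point.

\begin{lemma}
\label{l:entry}
If \eqref{pln} holds with $K=0$ and $\Cc$ is bounded, then $r\|d^k\|^2\le3G$ for some $k\ge1$.
\end{lemma}
\begin{proof}
We fix $z\in\Cc\cap\Nc$ and define $R_k=\|\Pi x^k-z\|^2+\|\lambda^k\|^2/r^2$. By \eqref{pln} and \eqref{vk},
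\[
G\ge\langle v^k,z-x^k\rangle=\langle\lambda^k,b^k\rangle+r\langle a^k,\Pi x^k-z\rangle=\frac r2\big(R_k-R_{k-1}+\|d^k\|^2\big).
\]
If the assertion were false, then $R_k\le R_{k-1}-G/r$ for all $k$, which is impossible.
\end{proof}

\begin{theorem}
\label{t:weak}
Suppose $K=0$, $\partial\varphi$ is subregular along $\Nc$, and $r\ge600\kappa^2L$. Suppose also that either $\delta=\infty$, or $\Cc$ is bounded and $r\ge8G/\delta^2$. Then, for every starting point, all sufficiently large indices are admissible and $\sum_k\|d^k\|^2<\infty$.
\end{theorem}
\begin{proof}
Here, $k$ is admissible whenever $\|d^k\|\le\delta$. If $\delta=\infty$, this is always true. Otherwise, Lemma \ref{l:entry} provides an admissible index $j$ with $r\|d^j\|^2\le3G$, and \eqref{sandwich} gives $\varPhi_j\le\varphi^*+96\kappa^2G$. Suppose $k\ge j$ is admissible and $\varPhi_k\le\varPhi_j$. Then
\[
28\kappa^2r\|d^k\|^2\le\varPhi_j-\varphi_*\le97\kappa^2G.
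\]
By Lemma \ref{l:descent}, $\|d^{k+1}\|^2\le8G/r\le\delta^2$ and $\varPhi_{k+1}\le\varPhi_j$. By induction, all $k\ge j$ are admissible. In both cases, we sum \eqref{descent} and use the bound $\varPhi_k\ge\varphi_*$.
\end{proof}

When $K>0$, admissibility also requires $\|\lambda^k\|/r$ to stay small, although the set of multipliers satisfying \eqref{stationary} may be unbounded. In view of \eqref{mult}, we need a bound on the length of the trajectory that does not depend on $r$. We obtain it by {\L}ojasiewicz's argument; see \cite{ABS} for its use in descent methods, and \cite{Josz} for length estimates that are uniform in the stepsize.

\begin{lemma}
\label{l:length}
Suppose $\Cc$ is bounded, $\partial\varphi$ is subregular along $\Nc$, and $\varphi$ has the {\L}ojasiewicz property on $\Nc$. Then a constant $B$, independent of $r\ge1$ and of the starting point, exists with the following property. If all indices $i=j,\dots,k$ are admissible and satisfy $\|d^i\|\le1$, then
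\begin{equation}
\label{length}
\sum_{i=j}^k\|d^i\|^2\le\frac{4G}r+128\kappa^2\|d^j\|^2,\qquad \sum_{i=j}^k\|d^i\|\le B.
\end{equation}
\end{lemma}
\begin{proof}
Let $D_i=\|d^i\|$. By Lemma \ref{l:descent}, the intervals $S_i=[\varPhi_i-\frac r4D_i^2,\,\varPhi_i]$, $i=j,\dots,k$, have disjoint interiors and are contained in $S=[\varphi_*,\,\varphi^*+32\kappa^2rD_j^2]$. Comparing the lengths, we get the first inequality.

For $s\in S_i$, we have $0\le s-\varphi(z^i)\le32\kappa^2rD_i^2$. We also have $(rD_i^2)^\theta\le\max\{\sqrt rD_i,\,rD_i^2\}\le rD_i$. Therefore, \eqref{loj} and \eqref{sandwich} yield, with $B_1=2\Lambda+32\kappa^2$,
\begin{equation}
\label{loj2}
\dist(s,V)^\theta\le B_1rD_i,\qquad \big(r\max\{s-\varphi^*,0\}\big)^{1/2}\le B_1rD_i,\qquad s\in S_i.
\end{equation}
We define $\chi(s)=\dist(s,V)^{-\theta}$ for $s\le\varphi^*$, and $\chi(s)=(r(s-\varphi^*))^{-1/2}$ for $s>\varphi^*$. By \eqref{loj2}, $D_i\le4B_1\int_{S_i}\chi(s)\,ds$. Summation gives
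\[
\sum_{i=j}^kD_i\le4B_1\int_S\chi(s)\,ds\le4B_1\Big(\int_{\varphi_*}^{\varphi^*}\dist(s,V)^{-\theta}\,ds+12\kappa\Big).
\]
The last integral is finite, because $V$ is finite and $\theta<1$.
\end{proof}

\begin{theorem}
\label{t:general}
Suppose $\Cc$ is bounded, $\partial\varphi$ is subregular along $\Nc$, and $\varphi$ has the {\L}ojasiewicz property on $\Nc$. Then $r_0$ and $\eta>0$ exist, such that for every $r\ge r_0$ and every starting point satisfying
\begin{equation}
\label{start}
x^0\in\Cc,\qquad \|Qx^0\|+\|\lambda^0\|/r\le\eta,
\end{equation}
we have $\sum_k\|d^k\|<\infty$, and $\{(x^k,\lambda^k)\}$ converges to a stationary pair. If $\theta=\frac12$, the convergence is R-linear.
\end{theorem}
\begin{proof}
Let $\varepsilon_k=\|Qx^k\|+\|\lambda^k\|/r$. The point $x^k$ minimizes $\varphi(x)+\frac r2\|x-y\|^2$, where $y=\Pi x^{k-1}-\lambda^{k-1}/r$. We have $\|x^{k-1}-y\|\le\varepsilon_{k-1}$ and $v^k=r(y-x^k)$. Comparing the values of this function at $x^k$ and at $x^{k-1}\in\Cc$, and using \eqref{vk}, we obtain
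\begin{equation}
\label{onestep}
\|v^k\|/r\le\varepsilon_{k-1}+\sqrt{2G/r},\qquad \|d^k\|\le2\varepsilon_{k-1}+\sqrt{2G/r}.
\end{equation}
If $\|d^k\|\le\min\{\delta,1\}$, then also $\|w^k\|\le\|v^k\|+\kappa(L+K\|v^k\|)$. Hence, $\bar\varepsilon>0$ and $r_1\ge1$ exist, such that for all $r\ge r_1$ the inequality $\varepsilon_{k-1}\le\bar\varepsilon$ implies that $k$ is admissible and $\|d^k\|\le1$.

Suppose $\varepsilon_0,\dots,\varepsilon_{k-1}\le\bar\varepsilon$. Then Lemma \ref{l:length} applies to the indices $1,\dots,k$. Estimating $\|d^1\|$ by \eqref{onestep}, we get
\[
\sum_{i=1}^k\|d^i\|^2\le B_2(\eta^2+1/r),\qquad \sum_{i=1}^k\|d^i\|\le B.
\]
Summation of \eqref{mult} then yields
\[
\|\lambda^k\|^2/r^2\le\eta^2+2\kappa MB/r+4\kappa B_2(\eta^2+1/r).
\]
Since $\|Qx^k\|\le\|d^k\|$, we conclude that $\varepsilon_k^2\le B_3(\eta^2+1/r)$. The constants $B_2$ and $B_3$ do not depend on $k$, $r$, $\eta$, or the starting point. We now choose $\eta\le\bar\varepsilon$ and $r_0\ge r_1$ so that $B_3(\eta^2+1/r_0)\le\bar\varepsilon^2$. By induction, $\varepsilon_k\le\bar\varepsilon$ for all $k$, and thus $\sum_k\|d^k\|\le B$.

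The increments of $\Pi x^k$ and $\lambda^k$ are $a^k$ and $rb^k$. Therefore, both sequences converge, and $Qx^k\to0$. Let $(\hat x,\hat\lambda)\in\Nc\times\Nc^\perp$ be the limit of $(x^k,\lambda^k)$. As $v^k\to-\hat\lambda$, passing to the limit in \eqref{pln} shows that $-\hat\lambda\in\partial\varphi(\hat x)$.

Finally, let $\theta=\frac12$. By \eqref{loj2}, the limit $\varPhi_\infty$ of $\{\varPhi_k\}$ belongs to $V$, and for large $k$
\[
\varPhi_k-\varPhi_\infty\le B_1^2r^2\|d^k\|^2\le4B_1^2r(\varPhi_k-\varPhi_{k+1}).
\]
Thus, $\varPhi_k-\varPhi_\infty$ decreases geometrically. It remains to note that $\|d^k\|^2\le4(\varPhi_k-\varPhi_\infty)/r$.
\end{proof}

\begin{remark}
If $x^0\in\Cc\cap\Nc$ and $\lambda^0=0$, then \eqref{length} and \eqref{onestep} give $\sum_kr^2\|d^k\|^2\le260\kappa^2Gr$. A residual $r\|d^k\|\le\varepsilon$ is therefore reached in $O(r/\varepsilon^2)$ iterations. Global minimization in \eqref{PH} is not essential. The proof uses only \eqref{vk} and the fact that $x^k$ is not worse than $x^{k-1}$ in the $k$th subproblem.
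\end{remark}

\section{Multistage Stochastic Optimization and Progressive Hedging}
\label{s:multi}

Let $(\varOmega,\Fc,P)$ be a probability space with a filtration $\Fc_1\subset\dots\subset\Fc_T\subset\Fc$, and let $\Eb_t=\Eb[\,\cdot\,|\Fc_t]$. We take $\Xc=\Lc_2(\varOmega,\Fc,P;\Rb^{nT})$, write its elements as $x=(x_1,\dots,x_T)$, and set $x_{1:t}=(x_1,\dots,x_t)$. The nonanticipative policies form the subspace $\Nc$, and $\Pi x=(\Eb_1x_1,\dots,\Eb_Tx_T)$. We study the problem
\begin{align}
\min\ &\Eb\big[c(x(\omega),\omega)\big]\label{p1}\\
\text{s.t.}\ &f_t(x_{1:t}(\omega),\omega)\in Y_t\quad\text{a.s.},\quad t=1,\dots,T,\label{p2}\\
&x_t-\Eb_tx_t=0\quad\text{a.s.},\quad t=1,\dots,T,\label{p3}
\end{align}
where $f_t(\xi,\cdot)$ is $\Fc_t$-measurable for each $\xi$, and the sets $Y_t$ are closed and convex. Relations \eqref{p2} comprise both the dynamics and the stage-wise constraints. The Average Value at Risk of the total cost can be put in this form by the usual auxiliary variables.

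\subsection{The Model with Finitely Many Scenarios}

\begin{assumption}
\label{a:finite}
\mbox{}
\begin{enumerate}
\item The set $\varOmega$ is finite and every scenario has positive probability.
\item The functions $c(\cdot,\omega)$ and $f_t(\cdot,\omega)$ are twice continuously differentiable, and each $Y_t$ is a product of copies of $\{0\}$ and $(-\infty,0]$.
\item The set $\Cc\subset\Xc$ defined by \eqref{p2} is bounded, and $\Cc\cap\Nc\ne\emptyset$.
\end{enumerate}
\end{assumption}

We call the data \emph{tame} if each of the functions in (ii) is real analytic or semialgebraic. We denote the objective \eqref{p1} by $\bar c(x)$, and we let $\varphi=\bar c$ on $\Cc$ and $\varphi=+\infty$ elsewhere. The minimization in \eqref{PH} then splits into one deterministic problem for each scenario, and \eqref{PH} is exactly the method of \cite{RW91}. If \eqref{p2} is subregular, Lemma \ref{l:normal} shows that $(\hat x,\hat\lambda)$ is stationary if and only if $\hat x$ is feasible and multipliers $\psi_t(\omega)\in N_{Y_t}\big(f_t(\hat x_{1:t}(\omega),\omega)\big)$ exist, such that for all $\omega$
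\begin{equation}
\label{KKT}
\nabla_{x_t}c(\hat x)+\hat\lambda_t+\sum_{s=t}^T\Big[\frac{\partial f_s(\hat x_{1:s})}{\partial x_t}\Big]^\top\psi_s=0,\qquad \Eb_t\hat\lambda_t=0,\qquad t=1,\dots,T.
\end{equation}
These are the optimality conditions of \cite[Thm.~4.5]{DR}.

The earlier convergence results for nonconvex problems known to us are of three kinds. The analyses of the Douglas--Rachford and alternating direction methods in \cite{HLR,LiPong,ThemelisPatrinos,WYZ} require one of the two terms to be smooth, which excludes the constraints \eqref{p2} from \eqref{PH}. See also \cite{CMP} for a recent application of Douglas--Rachford splitting to nonconvex control problems on scenario trees. The theory of progressive decoupling \cite{ELP,Rock19} admits constraints, but relies on generalized monotonicity, which is typically verified near a solution by second order conditions. Finally, one may change the method, by smoothing the iterates and shortening the dual steps \cite{ZhangLuo}, by adding an outer loop with a growing penalty \cite{SunSun}, or by tying the stepsize to the required accuracy \cite{YMS}. Of these works, \cite{ZhangLuo} is the closest to ours in spirit, because it controls the multipliers by polyhedral error bounds.

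We leave the method unchanged and use the following concept. Let us list all scalar constraints in \eqref{p2}, for all scenarios, as $g_j(x)=0$, $j\in I_0$, and $g_j(x)\le0$, $j\in I_1$. For $J\subset I_1$, we consider the system
\begin{equation}
\label{face}
g_j(x)=0,\ \ j\in I_0\cup J;\qquad g_j(x)\le0,\ \ j\in I_1\setminus J;\qquad Qx=0.
\end{equation}

\begin{definition}
The constraints \eqref{p2}--\eqref{p3} are \emph{facially subregular} if the system \eqref{p2} is subregular in each scenario, and the system \eqref{face} is subregular for every $J\subset I_1$.
\end{definition}

Complete subregular recourse is a uniform error bound for the stage $t$ constraints with respect to $x_t$. It implies the first requirement, and the second one for $J=\emptyset$ \cite[Thms.~4.2 and~4.4]{DR}.

Linear independence cannot be expected in \eqref{face}, because each constraint is repeated in all scenarios passing through a node of the tree. We therefore verify facial subregularity in the model with \emph{built-in nonanticipativity}. This model has one copy of $x_t$ and one copy of the stage $t$ constraints for each node, that is, for each atom of $\Fc_t$.

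\begin{theorem}
\label{t:facial}
Suppose conditions \textup{(i)} and \textup{(ii)} of Assumption \ref{a:finite} hold. The constraints are facially subregular in each of the following cases.
\begin{enumerate}
\item All functions $f_t(\cdot,\omega)$ are affine.
\item The system \eqref{p2} is subregular in each scenario, and the gradients of the active constraints are linearly independent at every feasible point of the model with built-in nonanticipativity.
\item The functions $f_t(\cdot,\omega)$ are infinitely differentiable, or they are all semialgebraic, and $f_t$ is replaced by $f_t-\beta_t$, where $\beta=(\beta_1,\dots,\beta_T)$ is an adapted sequence outside a certain set of Lebesgue measure zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Case (i) is Hoffman's theorem \cite{Hoffman}.

In case (ii), we fix $J$. In the model with built-in nonanticipativity, we turn an inequality into an equation whenever at least one of its scenario copies belongs to $J$. The resulting system in the space $\Nc$ has the same solutions as \eqref{face}, and it is subregular by linear independence. Let $x$ be close to a solution, and let $\sigma$ be its residual in \eqref{face}. Then $\|x-\Pi x\|\le\sigma$. By the local Lipschitz continuity of $g$, the residual of $\Pi x$ in the new system is $O(\sigma)$. Hence, a solution exists at a distance $O(\sigma)$ from $\Pi x$, and thus also from $x$.

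In case (iii), $\beta$ has one coordinate for each constraint of the model with built-in nonanticipativity. For a subset $A$ of these constraints, Sard's theorem implies that, for almost every $\beta$, the subvector $\beta_A$ is a regular value of the corresponding constraint mapping. For almost every $\beta$, this is true for all $A$ at once. Taking for $A$ the active set at a feasible policy, we obtain the linear independence required in (ii). Taking for $A$ the constraints of one scenario that are active at a solution of \eqref{p2} for this scenario, we see that the scenario system is subregular. Therefore, (ii) applies.
\end{proof}

\begin{lemma}
\label{l:verify}
If Assumption \ref{a:finite} holds and the constraints are facially subregular, then $\varphi$ satisfies Assumption \ref{a:phi} and $\partial\varphi$ is subregular along $\Nc$. For affine constraints, we may take $K=0$.
\end{lemma}
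\begin{proof}
We write \eqref{p2} as $g(x)\in Y$. On the convex hull of $\Cc$, let $M$ bound $\|\nabla\bar c\|$, and let $L_0>0$ and $L_1\ge0$ be Lipschitz constants of $\nabla\bar c$ and $g'$. For affine constraints, $L_1=0$. By Lemma \ref{l:normal}, every $v\in\partial\varphi(x)$ has the form
\[
v=\nabla\bar c(x)+[g'(x)]^*\mu,\qquad \mu\in N_Y(g(x)),\qquad \|\mu\|\le\gamma(\|v\|+M).
\]
With $K=\gamma L_1$ and $L=L_0+KM$, we have $L_0+L_1\|\mu\|\le L+K\|v\|$. For $y\in\Cc$,
\[
\bar c(y)-\bar c(x)\ge\bar c(y)-\bar c(x)+\langle\mu,g(y)-g(x)\rangle\ge\langle v,y-x\rangle-\tfrac12\big(L_0+L_1\|\mu\|\big)\|y-x\|^2,
\]
which proves \eqref{pln}.

Let $J$ be the set of inequalities active at $x$. The residual of $x$ in \eqref{face} equals $\|Qx\|$. We apply Lemma \ref{l:compact}, with $\Kc=\Cc$, to each of the finitely many systems \eqref{face}. We obtain $\kappa\ge1$ and $\delta>0$ such that, whenever $\|Qx\|\le\delta$, system \eqref{face} has a solution $z$ with $\|z-x\|\le\kappa\|Qx\|$. All constraints active at $x$ are active at $z$, and thus $\mu\in N_Y(g(z))$. Consequently, $w=\nabla\bar c(z)+[g'(z)]^*\mu$ belongs to $\partial\varphi(z)$, and $\|w-v\|\le(L_0+L_1\|\mu\|)\|z-x\|$. This gives \eqref{along}.
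\end{proof}

We are ready to prove our main result.

\begin{theorem}
\label{t:main}
Suppose Assumption \ref{a:finite} holds and the constraints are facially subregular. Then $r_0$ and $\eta>0$ exist, such that for every fixed $r\ge r_0$ the progressive hedging method \eqref{PH} has the following properties.
\begin{enumerate}
\item If the data are tame and the starting point satisfies \eqref{start}, then $\{x^k\}$ converges to a feasible policy $\hat x$, and $\{\lambda^k\}$ converges to a multiplier $\hat\lambda$, which together satisfy \eqref{KKT}.
\item If the data are tame, $\Cc$ is convex, and $\Nc$ meets the relative interior of $\Cc$, then the same is true for $\lambda^0=0$ and every $x^0\in\Xc$.
\item If the constraints are affine, then for every starting point $\sum_k\|d^k\|^2<\infty$, and every accumulation point of $\{x^k\}$ is feasible and satisfies \eqref{KKT} with some multipliers. If, in addition, the data are tame, then the conclusion of \textup{(i)} holds for every starting point.
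\end{enumerate}
\end{theorem}
\begin{proof}
For tame data, $\varphi$ is subanalytic. Statement (i) follows from Lemmas \ref{l:loj} and \ref{l:verify} and Theorem \ref{t:general}.

In case (ii), inequality \eqref{pln} holds also with $K=0$, because $\Cc$ is convex. By Lemma \ref{l:entry}, $\|d^k\|\le\sqrt{3G/r}$ for some $k$. The multiplier $\lambda^k$ belongs to the linear span of $Q(\Cc)$, and $Q(\Cc)$ contains a ball of this span with center $0$ and some radius $\tau>0$. If $\lambda^k\ne0$, we choose $y\in\Cc$ with $Qy=-\tau\lambda^k/\|\lambda^k\|$. Then
\[
G\ge\langle v^k,y-x^k\rangle\ge\big(\tau-\|d^k\|\big)\|\lambda^k\|-r\|d^k\|\diam\Cc.
\]
Hence, $\|Qx^k\|+\|\lambda^k\|/r=O(r^{-1/2})$, uniformly in $x^0$. For large $r$, the pair $(x^k,\lambda^k)$ satisfies \eqref{start}, and (i) applies from this iteration on.

In case (iii), we have $K=0$, and Theorem \ref{t:weak} gives $\sum_k\|d^k\|^2<\infty$. By \eqref{along} and \eqref{sandwich}, $z^k-x^k\to0$ and $\Pi w^k\to0$. Consider a subsequence along which $x^k\to\hat x$; clearly, $\hat x\in\Cc\cap\Nc$. Since $\Cc$ is a polyhedron, we may assume that $N_\Cc(z^k)$ is a fixed polyhedral cone $\Kc$ along it, and then $\Kc\subset N_\Cc(\hat x)$. The cone $\Pi\Kc$ is closed and contains $\Pi(w^k-\nabla\bar c(z^k))$. Therefore, $n\in\Kc$ exists with $\Pi(\nabla\bar c(\hat x)+n)=0$, and $\hat\lambda=-\nabla\bar c(\hat x)-n$ satisfies \eqref{stationary}. For tame data, Lemma \ref{l:length} applied to the tail of the sequence gives $\sum_k\|d^k\|<\infty$. Convergence follows as in Theorem \ref{t:general}.
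\end{proof}

Combining Theorems \ref{t:facial} and \ref{t:main}, we obtain a statement that involves no constraint qualification.

\begin{corollary}
Consider a problem on a finite scenario tree with a real analytic cost and real analytic equality and inequality constraints. For almost every adapted right hand side for which the problem is feasible and $\Cc$ is bounded, a number $r_0$ exists with the following property. For every $r\ge r_0$, the progressive hedging method started from any feasible policy and $\lambda^0=0$ converges to a pair satisfying \eqref{KKT}.
\end{corollary}

With complete recourse, a feasible starting policy is found by one forward pass through the tree.

\begin{remark}
The filtration is not used in the proofs of Lemma \ref{l:verify} and Theorem \ref{t:main}. With \eqref{stationary} in place of \eqref{KKT}, they hold for any subspace $\Nc$. In particular, they apply to the consensus form of the alternating direction method of multipliers, with nonconvex costs and constraints in every block.
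\end{remark}

\subsection{General Probability Spaces}

The threshold $r_0$ in Theorem \ref{t:main} depends on the tree. We now derive a weaker guarantee which does not. Let $(\varOmega,\Fc,P)$ be arbitrary. Suppose problem \eqref{p1}--\eqref{p3} has a finite optimal value, and the derivatives of $c(\cdot,\omega)$ and $f_t(\cdot,\omega)$ are bounded and Lipschitz continuous, uniformly in $\omega$. The penalty function
\[
\varphi(x)=\Eb\Big[c(x(\omega),\omega)+\nu\sum_{t=1}^T\dist\big(f_t(x_{1:t}(\omega),\omega),Y_t\big)\Big]
\]
is Lipschitz continuous and weakly convex on $\Xc$. Under complete subregular recourse, the pointwise error bound in the proof of \cite[Thm.~4.2]{DR} shows that, for large $\nu$, minimization of $\varphi$ over $\Nc$ is equivalent to \eqref{p1}--\eqref{p3}. The next result applies to this function.

\begin{theorem}
\label{t:approx}
Suppose Assumption \ref{a:phi} holds with $\Cc=\Xc$ and $K=0$. If $r\ge4L$, then for every starting point
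\[
\limsup_{k\to\infty}\frac1k\sum_{j=1}^kr^2\|d^j\|^2\le\frac{13M^2L}r.
\]
\end{theorem}
\begin{proof}
Since $\|v^k\|\le M$, equation \eqref{vk} implies that $\|\lambda^k\|\le M$ and $r\|a^k\|\le M$ for $k\ge1$. Thus, $\{d^k\}$ is bounded, and $\ell_k\ge\varphi_*-2M\|b^k\|$ is bounded from below. We choose a subsequence that realizes the upper limit, and along which the averages of $\|a^j\|^2$, $\|b^j\|^2$, and $\|e^j\|^2$ converge to some $\alpha$, $\beta$, and $\varepsilon$.

Lemma \ref{l:basic} holds with $\rho=L/r\le\frac14$, and $\|x^{j+1}-x^j\|^2\le\|a^{j+1}\|^2+\|e^j\|^2$. Averaging \eqref{first} and \eqref{second}, we obtain
\[
\varepsilon\le2\rho(\alpha+\varepsilon),\qquad \alpha\le\beta+\tfrac12\rho(\alpha+\varepsilon).
\]
It follows that $\varepsilon\le4\rho\alpha$ and $\alpha\le\frac43\beta$. Summation by parts gives
\[
r\sum_{j=2}^k\|b^j\|^2=\sum_{j=2}^k\langle\lambda^j-\lambda^{j-1},b^j\rangle=\langle\lambda^k,b^k\rangle-\langle\lambda^1,b^1\rangle-\sum_{j=1}^{k-1}\langle\lambda^j,e^j\rangle.
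\]
Therefore, $r\beta\le M\sqrt\varepsilon\le M\sqrt{16\rho\beta/3}$, that is, $r^2\beta\le\frac{16}3\rho M^2$. As $\alpha+\beta\le\frac73\beta$, the assertion follows.
\end{proof}

\subsection{The Role of the Assumptions}

Our first example shows that complete subregular recourse does not guarantee convergence, even with two scenarios and an arbitrarily large penalty. It exploits a known phenomenon of degenerate nonlinear programming \cite{Anitescu}: at a strict minimizer, the Lagrangian may have negative curvature for every multiplier.

\begin{example}
We identify $\Rb^2$ with $\Cb$. The first stage decision is $(\xi,\zeta)\in\Cb^2$, with $|\xi|\le1$ and $|\zeta|\le1$. Two equally likely scenarios, labeled $\pm$, have the costs
\[
-\tfrac12|\xi|^2+|\zeta\mp\xi^2|.
\]
The expected cost $\varphi$ is semialgebraic and satisfies Assumption \ref{a:phi} with $L=3$ and $K=0$. Let $r\ge7$. We define $\alpha\in(0,\pi/2)$, $\sigma\in\Cb$, and $s>0$ by
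\[
1-\cos\alpha=\frac3{2r(r-1)},\qquad \sigma=\frac{r(1-e^{-i\alpha})-1}2,\qquad s=\frac{2\sqrt{\cos\alpha}}r.
\]
Then $4|\sigma|^2=1+2r(r-1)(1-\cos\alpha)=4$. The imaginary part of $\tau=-(1-e^{-2i\alpha})/r-s^2\bar\sigma$ vanishes, and
\[
\tau=\frac2{r^2}\Big[\Big(1-\frac3{2(r-1)}\Big)\cos\alpha-r\sin^2\alpha\Big]\ge\frac2{r^2}\Big[\frac34\cdot\frac{27}{28}-\frac12\Big]>0.
\]
With $\sigma_k=\sigma e^{2ik\alpha}$, $\xi_k=se^{ik\alpha}$, and $\zeta_k=(\sigma_{k-1}-\sigma_k)/r$, we set
\[
x^k(\pm)=(\xi_k,\pm\zeta_k),\qquad \lambda^k(\pm)=(0,\mp\sigma_k),\qquad k=0,1,\dots
\]
The multiplier update in \eqref{PH} holds by the definition of $\zeta_k$. Since $\zeta_k-\xi_k^2=\tau\sigma_k$, the gradient of the modulus at this point is $\sigma_k$. The bounds on $\xi$ and $\zeta$ are inactive, and the optimality conditions of both scenario problems take the form
\[
-\xi_k-2\sigma_k\bar\xi_k+r(\xi_k-\xi_{k-1})=0,\qquad \sigma_k-\sigma_{k-1}+r\zeta_k=0.
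\]
They hold by the definitions of $\sigma$ and $\zeta_k$. The scenario problems are strongly convex, and thus our sequence is the one generated by \eqref{PH}. It rotates with a constant amplitude, although $\|Qx^0\|+\|\lambda^0\|/r\le3/r$. Consequently, Theorem \ref{t:general} fails without subregularity along $\Nc$.

We may also introduce a recourse variable $y$, with the cost $y$ and the constraint that $(\zeta\mp\xi^2,y)$ belongs to the second order cone. This model has smooth data and complete subregular recourse. The same sequence, with $y^k\equiv\tau$, satisfies \eqref{PH}, because the additional proximal term vanishes on it.
\end{example}

The second example shows that the threshold $600\kappa^2L$ in Theorem \ref{t:weak} is sharp up to the absolute constant, and that no threshold need exist for infinitely many scenarios.

\begin{example}
A scalar decision $\xi$ is made before one of two scenarios is revealed. With probability $p\le\frac12$ the cost is $|\xi|$. With probability $1-p$ it is $q(\xi)$, where $q(0)=0$ and $-q'(\xi)$ is the projection of $\xi$ on $[-p/2,p/2]$. Assumption \ref{a:phi} holds with $M=L=1$ and $K=0$. Taking $z=(x(1),x(1))$, we verify Definition \ref{d:along} with $\delta=\infty$ and $\kappa^2=1/p$. The state of the method is the pair of numbers $(y_k,u_k)=(\Eb x^k,\lambda^k(2)/r)$. We claim that for $1<r<\kappa^2L$ the residuals $d^k$ do not tend to zero, unless the initial state is $(0,0)$.

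Suppose $d^k\to0$. Then $\Eb v^k\to0$. As $|v^k(2)|\le p/2$, we have $|v^k(1)|<1$ for large $k$, and thus $x^k(1)=0$. It follows that $x^k(2)\to0$, $v^k(2)\to0$, and $(y_k,u_k)\to(0,0)$. Near the origin, the iteration is linear:
\[
y_{k+1}=(1-p)m(y_k-u_k),\qquad u_{k+1}=u_k+pm(y_k-u_k),\qquad m=\frac r{r-1}.
\]
Its matrix has a positive trace and the determinant $(1-p)m>1$, and its characteristic polynomial has the value $pm>0$ at $1$. Hence, both eigenvalues lie outside the closed unit disk, and the state must reach the origin in finitely many steps.

However, if $(y_k,u_k)=(0,0)$, then \eqref{vk} gives $v^k(1)=v^k(2)=ry_{k-1}$. Again $|v^k(1)|<1$, so that $x^k(1)=0$ and $x^k(2)=0$. Therefore, $v^k=0$ and $(y_{k-1},u_{k-1})=(0,0)$. This proves the claim.

Now let an additional stage, preceding the decision, reveal an integer $j\ge2$ with probability $2^{1-j}$, and let $p=1/j$. The method splits into independent copies of the above iteration, and Assumption \ref{a:phi} still holds with $M=L=1$ and $K=0$. For \emph{every} $r>1$, the copies with $j>r$ do not converge from $x^0\equiv1$, $\lambda^0=0$.
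\end{example}

Finally, a condition like \eqref{start} is needed when the constraints are nonconvex.

\begin{example}
Consider two equally likely scenarios, zero cost, and one first stage variable subject to $\xi^2=1$. The constraints are facially subregular by Theorem \ref{t:facial}(ii). For every $r>0$, the method started from $x^0=(1,-1)$ and $\lambda^0=\frac r2x^0$ generates the cycle $(x^k,\lambda^k)=(-1)^k(x^0,\lambda^0)$. Cycling of this kind is familiar from problems with integer variables \cite{WatsonWoodruff}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Anitescu} M.~Anitescu. Degenerate nonlinear programming with a quadratic growth condition. \emph{SIAM J. Optim.}, 10:1116--1135, 2000.

\bibitem{ABS} H.~Attouch, J.~Bolte, and B.~F. Svaiter. Convergence of descent methods for semi-algebraic and tame problems. \emph{Math. Program.}, 137:91--129, 2013.

\bibitem{BDL} J.~Bolte, A.~Daniilidis, and A.~Lewis. The {\L}ojasiewicz inequality for nonsmooth subanalytic functions with applications to subgradient dynamical systems. \emph{SIAM J. Optim.}, 17:1205--1223, 2007.

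\bibitem{CMP} F.~Caffier, P.~Malisani, and L.~Pfeiffer. Douglas--Rachford splitting method for nonconvex stochastic optimal control. arXiv:2610.31502, 2026.

\bibitem{DR} D.~Dentcheva and A.~Ruszczy\'nski. Subregular recourse in nonlinear multistage stochastic optimization. \emph{Math. Program.}, 189:249--270, 2021. Theorem numbers refer to arXiv:2001.06924.

\bibitem{ELP} B.~Evens, P.~Latafat, and P.~Patrinos. Spingarn's method and progressive decoupling beyond elicitable monotonicity. Preprint, 2025.

\bibitem{HeYuan} B.~He and X.~Yuan. On non-ergodic convergence rate of Douglas--Rachford alternating direction method of multipliers. \emph{Numer. Math.}, 130:567--577, 2015.

\bibitem{Hoffman} A.~J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards}, 49:263--265, 1952.

\bibitem{ProxPDA} M.~Hong, D.~Hajinezhad, and M.-M. Zhao. Prox-PDA: The proximal primal-dual algorithm for fast distributed nonconvex optimization and learning over networks. In \emph{Proc. ICML}, 2017.

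\bibitem{HLR} M.~Hong, Z.-Q. Luo, and M.~Razaviyayn. Convergence analysis of alternating direction method of multipliers for a family of nonconvex problems. \emph{SIAM J. Optim.}, 26:337--364, 2016.

\bibitem{Josz} C.~Josz. Global convergence of the gradient method for functions definable in o-minimal structures. \emph{Math. Program.}, 202:355--383, 2023.

\bibitem{LiPong} G.~Li and T.~K. Pong. Douglas--Rachford splitting for nonconvex optimization with application to nonconvex feasibility problems. \emph{Math. Program.}, 159:371--401, 2016.

\bibitem{Poliquin} R.~A. Poliquin. Integration of subdifferentials of nonconvex functions. \emph{Nonlinear Anal.}, 17:385--398, 1991.

\bibitem{Robinson} S.~M. Robinson. Stability theory for systems of inequalities, Part II: Differentiable nonlinear systems. \emph{SIAM J. Numer. Anal.}, 13:497--513, 1976.

\bibitem{Rock19} R.~T. Rockafellar. Progressive decoupling of linkages in optimization and variational inequalities with elicitable convexity or monotonicity. \emph{Set-Valued Var. Anal.}, 27:863--893, 2019.

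\bibitem{RW91} R.~T. Rockafellar and R.~J.-B. Wets. Scenarios and policy aggregation in optimization under uncertainty. \emph{Math. Oper. Res.}, 16:119--147, 1991.

\bibitem{VA} R.~T. Rockafellar and R.~J.-B. Wets. \emph{Variational Analysis}. Springer, Berlin, 1998.

\bibitem{SunSun} K.~Sun and X.~A. Sun. A two-level distributed algorithm for nonconvex constrained optimization. \emph{Comput. Optim. Appl.}, 84:609--649, 2023.

\bibitem{ThemelisPatrinos} A.~Themelis and P.~Patrinos. Douglas--Rachford splitting and ADMM for nonconvex optimization: Tight convergence results. \emph{SIAM J. Optim.}, 30:149--181, 2020.

\bibitem{WYZ} Y.~Wang, W.~Yin, and J.~Zeng. Global convergence of ADMM in nonconvex nonsmooth optimization. \emph{J. Sci. Comput.}, 78:29--63, 2019.

\bibitem{WatsonWoodruff} J.-P. Watson and D.~L. Woodruff. Progressive hedging innovations for a class of stochastic mixed-integer resource allocation problems. \emph{Comput. Manag. Sci.}, 8:355--370, 2011.

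\bibitem{XieWright} Y.~Xie and S.~J. Wright. Complexity of proximal augmented Lagrangian for nonconvex optimization with nonlinear equality constraints. \emph{J. Sci. Comput.}, 86:38, 2021.

\bibitem{YMS} A.~Yurtsever, V.~Mangalick, and S.~Sra. Three operator splitting with a nonconvex loss function. In \emph{Proc. ICML}, 2021.

\bibitem{ZhangLuo} J.~Zhang and Z.-Q. Luo. A proximal alternating direction method of multiplier for linearly constrained nonconvex minimization. \emph{SIAM J. Optim.}, 30:2272--2302, 2020.

\end{thebibliography}

\end{document}
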